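# A short proof of the $\mathbb{CP}^2$-stable classification of 4-manifolds with finite fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprowski and Teichner proved that closed 4-manifolds with finite fundamental group are classified up to $\mathbb{CP}^2$-stable homeomorphism by their stable quadratic 2-type and their Kirby–Siebenmann invariant. After Kreck's reduction to group homology, we prove this using only the exact sequence of a pair, one trace, and the transfer. The proof also shows that the intersection forms matter only through a single congruence.

## 1. Introduction

Manifolds are closed, connected and topological. A 4-manifold $M$ with fundamental group $\pi$ and orientation character $w\colon\pi\to\{\pm1\}$ has a classifying map $c\colon M\to B\pi$. A local orientation at the base point gives a fundamental class $[M]$ generating $H_4(M;\mathbb Z^w)\cong\mathbb Z$. The *quadratic 2-type* of $M$ is
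$$Q_M=(\pi,\ w,\ \pi_2M,\ k_M,\ \lambda_M),$$
where $k_M\in H^3(\pi;\pi_2M)$ is the $k$-invariant and $\lambda_M$ is the equivariant intersection form. The coefficient of $1\in\pi$ in $\lambda_M$ is the ordinary intersection form of the universal cover on $H_2(\widetilde M)=\pi_2M$.

To *stabilize* a manifold is to take its connected sum with finitely many copies of $\pm\mathbb{CP}^2$. Two manifolds are *$\mathbb{CP}^2$-stably homeomorphic* if they have homeomorphic stabilizations. Their quadratic 2-types are *stably isomorphic* if they have stabilizations with isomorphic quadratic 2-types. Automorphisms of $\pi$ are understood to preserve $w$.

**Theorem 1** (Kasprowski–Teichner [KT]). *Let $M_1,M_2$ be 4-manifolds with finite fundamental group $\pi$, orientation character $w$, and equal Kirby–Siebenmann invariants. The following are equivalent:*

1. *$c_*[M_1]=c_*[M_2]$ in $H_4(\pi;\mathbb Z^w)/\pm\operatorname{Out}(\pi)$;*
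2. *$M_1$ and $M_2$ are $\mathbb{CP}^2$-stably homeomorphic;*
3. *$Q_{M_1}$ and $Q_{M_2}$ are stably isomorphic.*

### Previous work

Kreck's modified surgery [Kr] shows that (1) and (2) are equivalent for every fundamental group; see [KPT, Theorem 1.2 and Remark 1.3] for this formulation. We quote that equivalence, exactly as [KT] does. The implication (2)⇒(3) holds by definition. The contribution of [KT] is (3)⇒(1).

When $H_4(\pi;\mathbb Z^w)$ is annihilated by 4 or 6, this implication also follows from Kasprowski–Powell–Teichner [KPT, Theorem A]. The only proof I know for all finite groups is the one in [KT]. It passes through a classification of polarized Poincaré complexes, due to Hambleton–Kreck [HK], Bauer [Ba] and Teichner [Te], and has three parts.

- Whitehead's functor $\Gamma$, Whitehead's exact sequence, a top-cell decomposition and a Tor computation describe $H_4$ of the Postnikov 2-type.
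- Three functionals on $\Gamma(\pi_2)$ are combined into one that takes the value 1 on the intersection form. The third handles the prime 2. It needs a central involution in a Sylow 2-subgroup, the Lefschetz fixed point formula, and an evenness theorem for free involutions, proved with Steenrod squares.
- Non-orientable manifolds with Sylow 2-subgroup of order 2 are treated separately.

### What is new

We prove (3)⇒(1) directly. The two classes in (1) satisfy $a_2=ua_1$ for an integer $u$, and a trace gives $2u\equiv2\pmod{|\pi|}$. The hardest part of [KT] amounts to improving this to $u\equiv1\pmod{|\pi|}$.

The new observation is that **this improvement is unnecessary**. We only need $u\equiv 1$ modulo the order of $a_1$, and that follows in a few lines from $H_4(\mathbb Z/2;\mathbb Z)=0$. We also obtain $u$ straight from the exact sequence of a pair, so $\Gamma$ never appears. Orientable and non-orientable manifolds are treated together.

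Two ideas are kept from the earlier proof, and both are proved in full here. Step 1 below is a weak form of an exact sequence of Hambleton and Kreck. The trace in Step 2 is Bauer's, and [KT] also evaluates it using the Euler characteristic. We neither use nor reprove the classification of Poincaré complexes.

As a by-product, Corollary 3 replaces isometry of the forms by a necessary and sufficient congruence.

## 2. Notation and standard facts

Put $n=|\pi|$. Coefficients are integral unless shown.

**Covers.** Let $X$ be a connected CW complex with fundamental group $\pi$. The groups $H_*(X;\mathbb Z^w)$ are the homology of the quotient of $C_*(\widetilde X)$ by the relations $g\sigma=w(g)\sigma$. The quotient map and the map $[\sigma]\mapsto\sum_{g}w(g)\,g\sigma$ induce natural homomorphisms
$$p\colon H_*(\widetilde X)\to H_*(X;\mathbb Z^w),\qquad t\colon H_*(X;\mathbb Z^w)\to H_*(\widetilde X).$$
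Directly from the definitions,
$$t\circ p=\sum_{g\in\pi}w(g)\,g_*,\qquad g_*\circ t=w(g)\,t. \tag{A}$$

**Duality.** A 4-manifold $M$ has the homotopy type of a finite complex [We]. If $\pi_1M=\pi$, then $\widetilde M$ is a closed simply connected 4-manifold with fundamental class $t[M]$ and Euler characteristic $n\chi(M)$. Poincaré duality therefore gives
$$H_3(\widetilde M)=0,\qquad H_2(\widetilde M)\cong\mathbb Z^{\,n\chi(M)-2}. \tag{B}$$

**Transfer.** For a subgroup $H\le\pi$, multiplication by $[\pi:H]$ on $H_4(\pi;\mathbb Z^w)$ factors through $H_4(H;\mathbb Z^w)$ [Br, III.9]. In particular, $n$ annihilates $H_4(\pi;\mathbb Z^w)$.

## 3. The proof

Let $B$ be a connected CW complex with fundamental group $\pi$ and classifying map $c\colon B\to B\pi$. For $i=1,2$, let $f_i\colon M_i\to B$ be a 3-connected map from a 4-manifold. Thus $f_i$ is bijective on $\pi_1$ and $\pi_2$ and surjective on $\pi_3$. Assume that $w$ pulls back to the orientation character of each $M_i$. Put
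$$x_i=f_{i*}[M_i]\in H_4(B;\mathbb Z^w),\qquad a_i=c_*x_i\in H_4(\pi;\mathbb Z^w).$$
Let $s_i$ be the intersection form of $\widetilde M_i$, carried to $H_2(\widetilde B)$ by the isomorphism $\tilde f_{i*}$.

**Proposition 2.** *If $s_1=s_2$, then $a_1=a_2$.*

*Proof.* **Step 1: $a_2$ is a multiple of $a_1$.**

Since $f_1$ is 3-connected, we may assume up to homotopy equivalence that $B$ is obtained from $M_1$ by attaching cells of dimension at least 4. Consider the commutative diagram with exact rows
$$
\begin{array}{ccccccc}
 & & H_4(\widetilde B) & \longrightarrow & H_4(\widetilde B,\widetilde M_1) & \longrightarrow & H_3(\widetilde M_1)=0\\
 & & \big\downarrow{\scriptstyle p} & & \big\downarrow{\scriptstyle p} & & \\
H_4(M_1;\mathbb Z^w) & \longrightarrow & H_4(B;\mathbb Z^w) & \longrightarrow & H_4(B,M_1;\mathbb Z^w). & &
\end{array}
$$
The right vertical map is onto, because it is onto on cellular chains and every relative 4-chain is a cycle. Hence there is $z\in H_4(\widetilde B)$ such that $x_2-p(z)$ maps to zero in $H_4(B,M_1;\mathbb Z^w)$. By exactness,
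$$x_2=u\,x_1+p(z)\qquad\text{for some }u\in\mathbb Z. \tag{C}$$
The map $c_*\circ p$ factors through $H_4$ of the contractible universal cover of $B\pi$, so it is zero. Therefore $a_2=ua_1$.

Let $m$ be the order of $a_1$, which divides $n$. By symmetry $a_1$ is also a multiple of $a_2$, so $u$ is prime to $m$. We must show that $m$ divides $u-1$.

**Step 2: $n$ divides $2(u-1)$.**

For $y\in H_4(\widetilde B)$, let $D(y)\colon H^2(\widetilde B)\to H_2(\widetilde B)$ be cap product with $y$. Put $D_i=D(tx_i)$.

Since $tx_i=\tilde f_{i*}[\widetilde M_i]$, the isomorphisms $\tilde f_i^*$ and $\tilde f_{i*}$ identify $D_i$ with Poincaré duality for $\widetilde M_i$. So $D_i$ is invertible, and its inverse
$$D_i^{-1}\colon H_2(\widetilde B)\to H^2(\widetilde B)=\operatorname{Hom}(H_2(\widetilde B),\mathbb Z)$$
is the adjoint of $s_i$. Define a homomorphism
$$\tau\colon H_4(\widetilde B)\to\mathbb Z,\qquad \tau(y)=\operatorname{trace}\big(D(y)\,D_1^{-1}\big).$$

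For $g\in\pi$, naturality of the cap product gives $D(g_*y)=g_*D(y)\,g^*$. In particular, $g_*D_1g^*=w(g)D_1$ by (A). Hence
$$w(g)\,D(g_*y)\,D_1^{-1}=\big(g_*D(y)\,g^*\big)\big(g_*D_1\,g^*\big)^{-1}=g_*\,D(y)D_1^{-1}\,g_*^{-1}.$$
Taking traces gives $w(g)\,\tau(g_*y)=\tau(y)$. Summing over $g$ and using (A), we get $\tau(tp(z))=n\,\tau(z)$.

Also, $\tau(tx_1)$ is the trace of the identity of $H_2(\widetilde B)$, which is $n\chi(M_1)-2$ by (B). Applying $\tau\circ t$ to (C) therefore yields
$$\operatorname{trace}(D_2D_1^{-1})\equiv-2u\pmod n. \tag{D}$$

Now we use $s_1=s_2$. It gives $D_1=D_2$, so the left side of (D) is again $n\chi(M_1)-2$. Thus $n\mid 2(u-1)$.

**Step 3: $m$ divides $u-1$.**

Suppose $4\nmid m$. Since $m\mid 2(u-1)$, the odd part of $m$ divides $u-1$. If $m$ is even, then $u$ is odd, being prime to $m$. So $m\mid u-1$.

Suppose $4\mid m$. Then $4\mid n$, so $\ker w$ has even order and contains a subgroup $H$ of order 2. We have
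$$H_4(H;\mathbb Z^w)=H_4(\mathbb{RP}^\infty;\mathbb Z)=0.$$
By transfer, $[\pi:H]=n/2$ annihilates $a_1$, so $2m\mid n$. Hence $2m\mid 2(u-1)$, and again $m\mid u-1$. ∎

**Proof of Theorem 1.** As explained in §1, only (3)⇒(1) remains.

Stabilization does not change $c_*[M]$, because the classifying map of $M\#\pm\mathbb{CP}^2$ factors up to homotopy through the degree one collapse onto $M$. So we may assume $Q_{M_1}\cong Q_{M_2}$. After changing the identification $\pi_1M_2\cong\pi$ by an automorphism of $\pi$, we may assume that this isomorphism is the identity on $\pi$.

An isomorphism of triples $(\pi_1,\pi_2,k)$ is induced by a homotopy equivalence of second Postnikov stages [MW]. Let $B$ be the second Postnikov stage of $M_1$. We obtain 3-connected maps $f_i\colon M_i\to B$ such that $f_{2*}^{-1}f_{1*}$ is the given isomorphism on $\pi_1$ and $\pi_2$.

This isomorphism preserves $w$ and $\lambda$, so $s_1=s_2$. Proposition 2 gives $c_*[M_1]=c_*[M_2]$. ∎

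## 4. A sharper statement

Keep the setting of §3, but do not assume $s_1=s_2$. Let $S_1,S_2$ be the Gram matrices of $s_1,s_2$ in a common basis of $H_2(\widetilde B)$. They are invertible over $\mathbb Z$. Let $m$ be the order of $a_1$, and put $d=\gcd(n,2m)$.

**Corollary 3.** *We have $a_1=a_2$ if and only if*
$$\operatorname{trace}(S_2^{-1}S_1)\equiv-2\pmod d.$$

*Proof.* Step 1 and congruence (D) did not use $s_1=s_2$. The matrix of $D_2D_1^{-1}$ is $S_2^{-1}S_1$, so by (D) the stated condition is equivalent to $d\mid2(u-1)$.

If $a_1=a_2$, then $m\mid u-1$, and so $d\mid 2(u-1)$. Conversely, suppose $d\mid 2(u-1)$. We always have $m\mid d$, and the transfer argument in Step 3 shows that $d=2m$ when $4\mid m$. Both cases of Step 3 therefore apply, and $m\mid u-1$. ∎

If $S_1\equiv S_2\pmod n$, then $S_2^{-1}S_1$ is the identity modulo $n$, and the condition holds by (B). So in Theorem 1(3) it suffices to have a stable isomorphism of $(\pi,w,\pi_2,k)$ that preserves the intersection forms modulo $|\pi|$.
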